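\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[onehalfspacing]{setspace}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Indefinite Stochastic Riccati Equations and Coercivity in Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\leftskip1truecm \rightskip1truecm \noindent {\textbf{Abstract.}} We prove that an indefinite stochastic Riccati equation has a solution if and only if the sublevel sets of the associated quadratic cost are bounded in probability. All dimensions are arbitrary, neither the coefficients nor the solution need be bounded, and the algebraic constraint need not hold uniformly over the sample space. There is then a greatest solution, and Newton's iteration converges to it. For the class of equations studied by Qian and Zhou we turn the criterion into an exact integrability condition on the inverse of the terminal matrix, and we show that the solution is never unique.

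\leftskip0truecm \rightskip0truecm

\vskip0.5truecm

\noindent \textit{Key words.} Stochastic Riccati equation, indefinite linear--quadratic control, boundedness in probability, subsolution, Newton iteration

\vskip0.5truecm

\noindent \textit{AMS Classification.} 60H10, 49N10, 93E20

\section{Introduction}

The stochastic Riccati equation (SRE) goes back to the work of Bismut \cite{Bi} on linear--quadratic control with random coefficients. For definite cost weights it was solved by Peng \cite{Pe} when the control does not enter the diffusion, and by Tang \cite{Ta1,Ta2} in general. Chen, Li and Zhou \cite{CLZ} observed that the control weight may be indefinite. The equation then comes with an algebraic constraint and may have no solution. The problem, discussed in \cite{HZ,QZ}, is to decide for which data it has one.

The equation in question is the backward equation on $[0,T]$
\begin{equation}\label{sre}
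\begin{split}
dP={}&\sum_{j=1}^k\Lambda_jdW^j-\Big[PA+A'P+\sum_{j=1}^k(\Lambda_jC_j+C_j'\Lambda_j+C_j'PC_j)+Q\Big]dt\\
&+L'K^{-1}L\,dt,\qquad P(T)=H,
\end{split}
\end{equation}
where
\begin{equation}\label{con}
L=S+B'P+\sum_{j=1}^kD_j'(PC_j+\Lambda_j),\qquad K=R+\sum_{j=1}^kD_j'PD_j>0.
\end{equation}
A prime denotes the transpose. The matrices $A,C_j,Q,H$ are $n\times n$, the matrices $B,D_j,S'$ are $n\times m$, and $R$ is $m\times m$. The weights $Q,R,H$ and the unknowns $P,\Lambda_j$ are symmetric. The equation belongs to the control problem
\begin{gather}
dx=(Ax+Bu)dt+\sum_j(C_jx+D_ju)dW^j,\qquad x(0)=\xi\in\mathbb{R}^n,\label{state}\\
J(\xi;u)=\E\Big[x(T)'Hx(T)+\int_0^T\ell\,dt\Big],\qquad \ell=x'Qx+2u'Sx+u'Ru.\label{cost}
\end{gather}

Hu and Zhou \cite{HZ} solved several special cases. Qian and Zhou \cite{QZ} treated $k=1$, $D=I$ through the equation satisfied by $K^{-1}$, under a structural identity $\tilde R=0$ recalled below. They left open both the general existence problem and the question of the weakest condition on $\tilde R$. Du \cite{Du} extended their result, and proved existence whenever the equation with $R-\varepsilon I$ in place of $R$ has a bounded subsolution. Sun, Xiong and Yong \cite{SXY} showed that for bounded data the uniform convexity $J(0;u)\ge\delta\,\E\int_0^T|u|^2dt$ is sufficient; see \cite{DWXZ,MM} for equations with jumps. Most recently Zhang, Yang and Meng \cite{ZYM} considered bounded data and $k=1$, assuming that the value is bounded below uniformly over all initial stopping times. They proved that the value satisfies (\ref{sre}) with a pseudoinverse and an additional positive measure, and that the measure vanishes on intervals where $K$, evaluated at the value, is uniformly positive. None of these hypotheses is necessary for solvability (see Section \ref{sec:ex}).

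In this note we give a condition which is both necessary and sufficient. Uniform convexity says that controls of bounded cost are bounded in $L^2([0,T]\times\Omega)$. We show that the SRE is solvable exactly when, for such controls, the random variables $\int_0^T|u|^2dt$ are bounded \emph{in probability}. The main idea is that this qualitative property forces a coercivity inequality with a random weight, and that the weight is a lower bound for $K$. The passage to the weight is a factorization argument of Maurey--Nikishin type \cite{Ma}, based on a theorem of Yan \cite{Ya}. The construction of the value process and the removal of the extra measure are localized versions of arguments in \cite{Ta2,ZYM}.

\section{The main results}

Let $W$ be a $k$-dimensional Brownian motion and $(\cF_t)$ its augmented filtration. All processes are progressively measurable, and $|\cdot|$ is the Frobenius norm. We write $\cL^p$ for the processes whose paths lie in $L^p(0,T)$ a.s., and $\|u\|$ for the \emph{random variable} $(\int_0^T|u|^2dt)^{1/2}$. Let $\Phi$ be the fundamental matrix of (\ref{state}) with $u=0$. Our standing assumptions are:

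\begin{itemize}
\item[(A1)] $A,Q\in\cL^1$, \ $B,C_j,S\in\cL^2$, \ and $D_j,R\in\cL^\infty$.
\item[(A2)] $H$ is $\cF_T$-measurable, and $\vartheta=|\Phi(T)'H\Phi(T)|+\int_0^T|\Phi'Q\Phi|dt$ is integrable.
\end{itemize}

The second only says that the zero control has a finite cost. That cost is described by the process $P_0$ given by
\begin{equation}\label{P0}
\Phi(t)'P_0(t)\Phi(t)=\E\Big[\Phi(T)'H\Phi(T)+\int_t^T\Phi'Q\Phi\,ds\,\Big|\,\cF_t\Big].
\end{equation}

An It\^o process is one of the form $dP=\dot Pdt+\sum_j\Lambda_jdW^j$ with $\dot P\in\cL^1$ and $\Lambda_j\in\cL^2$. We call it square integrable if $\E(\|P\|^2+\sum_j\|\Lambda_j\|^2)<\infty$. For symmetric $P$, let $K(P)$ and $L(P)$ be the matrices in (\ref{con}), and put
\begin{align*}
\Xi(P)&=\dot P+PA+A'P+\sum_j(\Lambda_jC_j+C_j'\Lambda_j+C_j'PC_j)+Q,\\
\cH_P(x,u)&=x'\Xi(P)x+2u'L(P)x+u'K(P)u.
\end{align*}
By It\^o's formula, $\cH_P(x,u)$ is the drift of $x'Px+\int_0^\cdot\ell\,ds$ along (\ref{state}). Note that $P_0$ is an It\^o process with $\Xi(P_0)=0$.

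A symmetric matrix process $K$ is \emph{pathwise positive} if $K(t)\ge\kappa I$ for a.e.\ $t$, for some random variable $\kappa>0$. For continuous $K$ this means that a.s.\ $K(t)>0$ for all $t\in[0,T]$, which is the constraint of \cite{QZ}. If $K(P)$ is pathwise positive, we set $\Theta(P)=-K^{-1}L\in\cL^2$ and $\Upsilon(P)=L'K^{-1}L-\Xi\in\cL^1$, so that
\begin{equation}\label{square}
\cH_P(x,u)=(u-\Theta x)'K(u-\Theta x)-x'\Upsilon x.
\end{equation}
A \emph{subsolution} (a notion due to Du \cite{Du}) is a symmetric It\^o process $P\le P_0$ such that $K(P)$ is pathwise positive and $\Upsilon(P)\le0$. It is a \emph{solution} of the SRE if $\Upsilon(P)=0$ and $P(T)=H$. The bound $P\le P_0$ takes the place of integrability. When $A,C_j,Q,H$ are bounded, it holds automatically for square integrable solutions of (\ref{sre})--(\ref{con}), by Lemma \ref{lem:int}.

Since the data are unbounded, we use stopped controls. Let $\tau_N$ be the first time, or $T$ if there is none, at which the left-continuous process
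\begin{align*}
&\int_0^t\Big(|B|^2+\sum_j|C_j|^2+|Q|+|S|^2+|L(P_0)|^2\Big)ds\\
&\qquad+\esssup_{s\le t}\Big(|R|+\sum_j|D_j|+|\Phi|+|\Phi^{-1}|+\E[\vartheta|\cF_s]\Big)
\end{align*}
exceeds $N$. Almost surely $\tau_N=T$ for large $N$. Let $\cU$ be the linear space of controls with $\E\|u\|^2<\infty$ which vanish after some $\tau_N$. We check in Section \ref{sec:lin} that $J$ is finite on $\cU$. For bounded data, $\cU$ may be replaced by all square integrable controls in what follows.

\begin{theorem}\label{th:main}
Under (A1) and (A2), the following are equivalent.
\begin{itemize}
\item[\textrm{(a)}] The SRE has a solution.
\item[\textrm{(b)}] The SRE has a subsolution.
\item[\textrm{(c)}] For each $\xi\in\mathbb{R}^n$ and $\lambda\in\mathbb{R}$, the set $\{\|u\|:u\in\cU,\ J(\xi;u)\le\lambda\}$ is bounded in probability.
\item[\textrm{(d)}] There are a constant $c$ and a bounded, continuous, adapted process $\rho>0$ such that
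\[
J(\xi;u)\ge\E\int_0^T\rho|u|^2dt-c|\xi|^2\qquad\text{for all }\xi\in\mathbb{R}^n,\ u\in\cU.
\]
\end{itemize}
If $\sum_jD_jD_j'$ is pathwise positive, it suffices to check (c) for $\xi=0$.

When these conditions hold, there is a solution $P^*$ which dominates every subsolution, and $\xi'P^*(0)\xi=\inf_{\cU}J(\xi;\cdot)$. If $A,C_j,Q,H$ are bounded, then $P^*$ is square integrable (respectively, bounded) as soon as one subsolution is.
\end{theorem}

As $K(P^*)\ge K(P)$ for every subsolution $P$, a uniform bound $K(P)\ge\delta I$ is inherited by $P^*$. That such a subsolution yields such a solution was conjectured by Du \cite[Section 3]{Du}. For bounded data, a bounded subsolution and $k=1$, the implication (b)$\Rightarrow$(a) can also be deduced from \cite{ZYM}. The new points are the criterion (c) and the absence of uniform bounds.

The greatest solution can be computed from linear equations. Starting from (\ref{P0}), put $\Theta_i=\Theta(P_i)$ and $\Upsilon_i=\Upsilon(P_i)$, let $\Psi_i$ be the fundamental matrix of (\ref{state}) under the feedback $u=\Theta_ix$, and define $P_{i+1}$ by
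\begin{equation}\label{newton}
\Psi_i(t)'\big(P_i(t)-P_{i+1}(t)\big)\Psi_i(t)=\E\Big[\int_t^T\Psi_i'\Upsilon_i\Psi_i\,ds\,\Big|\,\cF_t\Big].
\end{equation}
Then $P_{i+1}$ solves the linear backward equation $\cH_{P_{i+1}}(x,\Theta_ix)\equiv0$, $P_{i+1}(T)=H$. This is Newton's method, used by Kleinman \cite{Kl} for the algebraic equation, by Peng \cite{Pe} for $D=0$, and in \cite{QZ} for the equation of $K^{-1}$. We know of no earlier convergence proof for the general SRE.

\begin{theorem}\label{th:newton}
Whenever the SRE has a solution, the iteration (\ref{newton}) is well defined, $P_0\ge P_1\ge\dots\ge P^*$, and $\sup_t|P_i-P^*|\to0$ a.s. The martingale integrands of $P_i$ and the gains $\Theta_i$ converge to those of $P^*$ in $L^2(0,T)$, in probability.
\end{theorem}

Finally we return to the setting of \cite{QZ}:
\begin{itemize}
\item[(QZ)] $k=1$, $m=n$, $D=I$, $S=0$, \ $dR=Fdt+GdW$, \ and $A,B,C,Q,H,F,G$ are bounded.
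\end{itemize}
Here (A1) and (A2) hold. Every solution satisfies $-R<P\le P_0$, so by Lemma \ref{lem:int} our solutions are exactly the symmetric square integrable solutions of \cite{QZ}. Put
\begin{gather*}
M=R(T)+H,\qquad \tilde A=A-BC,\qquad \tilde R=RB+C'R+G,\\
\tilde Q=Q-F+C'RC-R\tilde A-\tilde A'R.
\end{gather*}
(We refer to the preprint of March 2012, where $F$ is printed in $\tilde Q$ with the opposite sign.) For a continuous adapted $n\times n$ process $\theta$, let
\[
d\Gamma_\theta=-(\tilde A'+\tilde Q\theta)\Gamma_\theta\,dt-B'\Gamma_\theta\,dW,\qquad\Gamma_\theta(0)=I.
\]

\begin{theorem}\label{th:qz}
Assume (QZ).
\begin{itemize}
\item[\textrm{(i)}] Let $\tilde R=0$ and $\tilde Q\ge0$. The SRE has a solution if and only if $M>0$ and, for some $\theta$,
\begin{equation}\label{dual}
\E\tr\Big[\Gamma_\theta(T)'M^{-1}\Gamma_\theta(T)+\int_0^T\Gamma_\theta'\theta'\tilde Q\theta\Gamma_\theta\,dt\Big]<\infty.
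\end{equation}
In particular, for $M>0$, the condition $\E\tr[\Gamma_0(T)'M^{-1}\Gamma_0(T)]<\infty$ is sufficient, and it is necessary when $\tilde Q=0$. It holds if $\E|M^{-1}|^p<\infty$ for some $p>1$. If $M$ is bounded, so is $R+P$ for every solution.
\item[\textrm{(ii)}] Whatever $\tilde R$ and $\tilde Q$ are, below any solution there is a continuum of other solutions.
\end{itemize}
\end{theorem}

\section{Linear equations}\label{sec:lin}

Let $a\in\cL^1$ and $c_j\in\cL^2$. It is standard \cite[Chapter V]{Pr} that $d\Psi=a\Psi dt+\sum_jc_j\Psi dW^j$, $\Psi(0)=I$, has a unique solution, and that $\Psi$ has a continuous inverse. For $f\in\cL^1$ and $g_j\in\cL^2$, the solution of $dy=(ay+f)dt+\sum_j(c_jy+g_j)dW^j$, $y(0)=\xi$, is
\begin{equation}\label{voc}
y=\Psi\Big(\xi+\int_0^\cdot\Psi^{-1}\Big(f-\sum_jc_jg_j\Big)ds+\sum_j\int_0^\cdot\Psi^{-1}g_jdW^j\Big).
\end{equation}

\begin{lemma}\label{lem:lin}
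(i) Fix $a,c_j,\xi$. If $\int_0^T|f|dt+\sum_j\|g_j\|$ is bounded in probability (tends to $0$ in probability) along a family, then the same holds for $\sup_t|y-\Psi\xi|$.

(ii) If $\int_0^T(|a|+\sum_j|c_j|^2)dt$ is bounded in probability along a family, then so is $\sup_t|\Psi^{-1}|$.
\end{lemma}

\begin{proof}
The supremum of a continuous local martingale starting at $0$ is bounded in probability, or tends to $0$ in probability, when its bracket does. So (i) follows from (\ref{voc}). For (ii), $(\Psi^{-1})'$ solves a linear equation with coefficients $(\sum_jc_j^2-a)'$ and $-c_j'$. Hence the drift and the bracket density of $\log|\Psi^{-1}|^2$ are at most a constant times $|a|+\sum_j|c_j|^2$.
\end{proof}

Any solution of a linear backward equation can be used to remove $A,C_j,Q$ and $H$.

\begin{lemma}\label{lem:nf}
Let $\Pi$ be a symmetric It\^o process with $\Pi(T)=H$, and let $\Theta\in\cL^2$ satisfy $\cH_\Pi(x,\Theta x)=0$ for all $x$. Let $\Psi$ be the fundamental matrix for $a=A+B\Theta$ and $c_j=C_j+D_j\Theta$. Define new data by $\hat A=\hat C_j=\hat Q=\hat H=0$ and
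\[
\hat B=\Psi^{-1}\Big(B-\sum_jc_jD_j\Big),\quad\hat D_j=\Psi^{-1}D_j,\quad\hat R=K(\Pi),\quad\hat S=(L(\Pi)+K(\Pi)\Theta)\Psi.
\]
They satisfy (A1). For any symmetric It\^o process $P$, the process $\hat P=\Psi'(P-\Pi)\Psi$ satisfies
\[
\hat{\cH}_{\hat P}(z,v)=\cH_P(\Psi z,\Theta\Psi z+v).
\]
In particular $\hat K(\hat P)=K(P)$ and, when this is pathwise positive, $\hat\Upsilon(\hat P)=\Psi'\Upsilon(P)\Psi$ and $\hat\Theta(\hat P)=(\Theta(P)-\Theta)\Psi$.
\end{lemma}

\begin{proof}
We have $\cH_\Pi(\Psi z,\Theta\Psi z+v)=2v'\hat Sz+v'\hat Rv$. Let $Y=P-\Pi$ have martingale integrands $U_j$. By It\^o's formula, $\hat P$ has integrands $\hat\Lambda_j=\Psi'(U_j+Yc_j+c_j'Y)\Psi$ and drift
\[
\Psi'\Big[\dot Y+Ya+a'Y+\sum_j(U_jc_j+c_j'U_j+c_j'Yc_j)\Big]\Psi.
\]
Moreover $\hat B'\hat P+\sum_j\hat D_j'\hat\Lambda_j=[B'Y+\sum_jD_j'(U_j+Yc_j)]\Psi$ and $\hat D_j'\hat P\hat D_j=D_j'YD_j$. These are the three blocks of the quadratic form $(\cH_P-\cH_\Pi)(\Psi z,\Theta\Psi z+v)$. The last assertions follow by minimizing in $v$.
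\end{proof}

Take $(\Pi,\Theta)=(P_0,0)$, and let $u\in\cU$ vanish after $\tau_N$. By (\ref{voc}), $x=\Phi z$ with $dz=\hat Bu\,dt+\sum_j\hat D_ju\,dW^j$. On $[0,\tau_N]$ the quantities $P_0$, $\hat R$, $\hat D_j$ and $\int(|\hat B|^2+|\hat S|^2)ds$ are bounded by constants. Thus $\E\sup_t|z|^2<\infty$, and $z$ is constant after $\tau_N$. Conditioning on $\cF_{\tau_N}$ shows that the cost is integrable and that $J=\E[\int_0^{\tau_N}\ell\,dt+(x'P_0x)(\tau_N)]$. It\^o's formula and dominated convergence now give
\begin{equation}\label{J0}
J(\xi;u)=\xi'P_0(0)\xi+\E\int_0^T\cH_{P_0}(x,u)dt,\qquad \cH_{P_0}(x,u)=u'\hat Ru+2u'\hat Sz,
\end{equation}
with $\E\int_0^T|\cH_{P_0}(x,u)|dt<\infty$.

\begin{lemma}\label{lem:int}
Let $A,C_j,Q,H$ be bounded, and let $P$ be a symmetric It\^o process with $\Xi(P)\ge0$ and $P(T)\le H$. Then $P$ is square integrable if and only if $\E\sup_t|P|^2<\infty$, and in that case $P\le P_0$. Also, $P_0$ is bounded.
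\end{lemma}

\begin{proof}
The bound on $P_0$ follows from (\ref{P0}) and the usual moment estimates. Write $\dot P=\Xi-f$, where $|f|\le c(1+|P|+\sum_j|\Lambda_j|)$. For a stopping time $\sigma$,
\[
0\le\int_0^\sigma\Xi\,dt=P(\sigma)-P(0)-\sum_j\int_0^\sigma\Lambda_jdW^j+\int_0^\sigma f\,dt.
\]
If $P$ is square integrable, take $\sigma=T$ and use $P(T)\le H$. This gives $\int_0^T\tr\Xi\,dt\in L^2$, and hence $\sup_t|P|\in L^2$.

Conversely, suppose $\sup_t|P|\in L^2$, and choose $\sigma$ so that $\beta=\E\int_0^\sigma\sum_j|\Lambda_j|^2dt$ is finite. The identity gives $\E(\int_0^\sigma\tr\Xi\,dt)^2\le c(1+\beta)$. It\^o's formula for $|P|^2$ then yields
\[
\beta\le c+2\,\E\Big[\sup_t|P|\int_0^\sigma(\tr\Xi+|f|)dt\Big]\le c'(1+\sqrt\beta),
\]
with constants independent of $\sigma$. So $P$ is square integrable.

Finally, $\Phi'(P-P_0)\Phi$ has drift $\Phi'\Xi\Phi\ge0$. It is dominated by an integrable random variable, since $\sup_t|\Phi|$ has all moments. It is therefore a submartingale, and its terminal value is $\le0$.
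\end{proof}

\section{Proof of Theorem \protect\ref{th:main}}

By Lemma \ref{lem:nf} and (\ref{J0}), we may assume for the equivalences that $A=C_j=Q=H=0$, so that $P_0=0$. We keep the space $\cU$. On each $[0,\tau_N]$ the quantities $R$, $D_j$ and $\int(|B|^2+|S|^2)ds$ are bounded. The state is $z=\xi+I^u$, where $I^u=\int_0^\cdot Bu\,ds+\sum_j\int_0^\cdot D_ju\,dW^j$, and
\[
J(\xi;u)=q(u)+2\xi'l(u),\quad q(u)=\E\int_0^T(u'Ru+2u'SI^u)dt,\quad l(u)=\E\int_0^TS'u\,dt.
\]
Let $\cU_t$ consist of the controls in $\cU$ which vanish on $[0,t]$. For $u\in\cU_t$, define $q_t(u)$ and $l_t(u)$ by the same formulas with $\E[\,\cdot\,|\cF_t]$ in place of $\E$. A matrix process is called increasing if its increments are positive semidefinite.

The first two lemmas are counterparts, for unbounded data and a lower bound at time $0$ only, of results in \cite[Sections 3 and 4]{ZYM}.

\begin{lemma}\label{lem:val}
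Suppose $J(\xi;u)\ge-c|\xi|^2$ for all $\xi$ and $u$. Then there is a symmetric c\`adl\`ag semimartingale $V\le0$, with $V(T)=0$, which has the following properties.

(i) For each $t$ and each bounded $\cF_t$-measurable $\xi$,
\[
q_t(u)+2\xi'l_t(u)\ge\xi'V(t)\xi\qquad\text{for all }u\in\cU_t,
\]
and the left side converges in $L^1$ to the right side along some sequence in $\cU_t$.

(ii) $dV=\Xi\,dt+d\mu^s+\sum_j\Lambda_jdW^j$, where $\mu^s$ is predictable and increasing. For a.e.\ $(t,\omega)$ the form $\cH_V(z,u)=z'\Xi z+2u'L(V)z+u'K(V)u$ is nonnegative.
\end{lemma}

\begin{proof}
Scaling $u$ gives $q\ge0$ and $|l(u)|^2\le c\,q(u)$. Let $q_t(u,w)$ be the symmetric bilinear form of $q_t$. For bounded $\cF_t$-measurable scalars $\alpha$ we have $q_t(\alpha u,w)=\alpha q_t(u,w)$ and $l_t(\alpha u)=\alpha l_t(u)$. Taking indicators and signs for $\alpha$, we find that $q_t(u)\ge0$ and
\[
\E|q_t(u,w)|\le\sqrt{q(u)q(w)},\qquad\E|l_t(u)_i|\le\sqrt{c\,q(u)}.
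\]
So $q_t$, $l_t$ and multiplication by $\alpha$ extend continuously to the Hilbert space obtained by completing $(\cU_t,q)$ modulo null vectors. In that space let $w_i$ represent the functional $-l(\cdot)_i$. Testing with $\alpha u$ gives $q_t(w_i,u)=-l_t(u)_i$. Put $V(t)_{ij}=-q_t(w_i,w_j)$. With $w=\sum_i\xi_iw_i$ we obtain
\[
q_t(u)+2\xi'l_t(u)=q_t(u-w)+\xi'V(t)\xi,
\]
which proves (i).

Let $u\in\cU$ have a bounded state $z$, and let $s<t$. Take the sequence $u_r\in\cU_t$ given by (i) at $(t,z(t))$, and apply (i) at $(s,z(s))$ to $u1_{(s,t]}+u_r$. In the limit we see that
\[
Z^u=z'Vz+\int_0^\cdot\ell\,ds
\]
is a submartingale. In particular $\xi'V\xi$ is one for each $\xi\in\mathbb{R}^n$. Its mean at time $t$ is $\inf_{\cU_t}J(\xi;\cdot)$. This is right-continuous in $t$, because $J(\xi;u1_{(s,T]})\to J(\xi;u)$ as $s\downarrow t$ for $u\in\cU_t$. So $V$ has a c\`adl\`ag modification. The Doob--Meyer decomposition, polarization and martingale representation give $dV=d\mu+\sum_j\Lambda_jdW^j$ with $\mu$ predictable and increasing. Let $d\mu=\Xi\,dt+d\mu^s$ be its Lebesgue decomposition.

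The predictable finite variation part of $Z^u$ is $\int z'd\mu^sz+\int\cH_V(z,u)dt$, and it must be increasing. Hence $\cH_V(z,u)\ge0$ a.e. Apply this to $u=e1_{(s,\sigma]}$, where $e\in\mathbb{R}^m$ and
\[
\sigma=\tau_N\wedge\inf\{t\ge s:|I^e(t)-I^e(s)|\ge N\}.
\]
Letting $N\to\infty$, we get $\cH_V(\xi+I^e(t)-I^e(s),e)\ge0$ for a.e.\ $(t,\omega)$, simultaneously for all rational $\xi$, $e$ and $s<t$. Now let $s\uparrow t$.
\end{proof}

\begin{lemma}\label{lem:ver}
Let $V\le0$ be c\`adl\`ag, with $K=K(V)$ pathwise positive and
\[
dV=L'K^{-1}L\,dt+d\mu+\sum_j\Lambda_jdW^j,
\]
where $L=L(V)$ and $\mu$ is predictable and increasing. Put $\Theta=-K^{-1}L$. For $u\in\cU$ and $v=u-\Theta z$, the process $Z=z'Vz+\int_0^\cdot\ell\,ds$ is a submartingale, and
\begin{equation}\label{ver}
J(\xi;u)\ge\xi'V(0)\xi+\E\Big[\int_0^Tv'Kv\,dt+\int_{(0,T]}z'd\mu\,z\Big].
\end{equation}
\end{lemma}

\begin{proof}
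By It\^o's formula, $Z-\int v'Kv\,dt-\int z'd\mu\,z$ is a continuous local martingale. It is bounded above by the integrable variable $\int_0^T|\ell|dt$, so it is a submartingale by Fatou's lemma. Both claims follow, since $Z(T)\le\int_0^T\ell\,dt$.
\end{proof}

In this situation the state solves
\begin{equation}\label{closed}
dz=(B\Theta z+Bv)dt+\sum_j(D_j\Theta z+D_jv)dW^j.
\end{equation}

The next lemma produces the weight. We use the following theorem of Yan \cite{Ya}. Let $\mathcal{C}\subset L^1(\Omega)$ be convex and contain $0$. Suppose that for each event $E$ of positive probability some positive multiple of $1_E$ lies outside the $L^1$-closure of $\mathcal{C}-L^\infty_+$. Then there is a bounded random variable $\zeta>0$ with $\sup_{f\in\mathcal{C}}\E[\zeta f]<\infty$. The hypothesis clearly holds when $\mathcal{C}$ is bounded in probability.

\begin{lemma}\label{lem:weight}
If (c) holds for $\xi=0$, there is a bounded, continuous, adapted process $\rho>0$ such that $q(u)\ge2\,\E\int_0^T\rho|u|^2dt$ on $\cU$.
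\end{lemma}

\begin{proof}
If $q(u)\le0$, all multiples of $u$ lie in one sublevel set, so $u=0$. Thus $q$ is positive definite. Let $\mathcal{C}$ be the set of finite sums $f=\sum_i\|u_i\|^2$ with $u_i\in\cU$ and $\sum_iq(u_i)\le1$. It is convex. We claim that it is bounded in probability.

Given such an $f$, let $\varepsilon_i$ be independent random signs on an auxiliary probability space, and put $U=\sum_i\varepsilon_iu_i$. Then $\E_\varepsilon q(U)\le1$, so $\Pb_\varepsilon(q(U)>24)\le1/24$. For fixed $\omega$ we have $\E_\varepsilon\|U\|^2=f$ and $\E_\varepsilon\|U\|^4\le3f^2$. The Paley--Zygmund inequality gives $\Pb_\varepsilon(\|U\|^2\ge f/2)\ge1/12$. On $\{f>2\lambda\}$ we therefore have $\Pb_\varepsilon(\|U\|^2>\lambda,\ q(U)\le24)\ge1/24$. By Fubini's theorem,
\[
\Pb(f>2\lambda)\le24\sup_{q(u)\le24}\Pb(\|u\|^2>\lambda).
\]
The right side tends to $0$ as $\lambda\to\infty$, which proves the claim.

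Yan's theorem and homogeneity now give a bounded $\zeta>0$ with $2\,\E[\zeta\|u\|^2]\le q(u)$. Take $\rho(t)=\E[\zeta|\cF_t]$.
\end{proof}

We can now prove the equivalences. That (a) implies (b) is trivial.

\medskip
\noindent\textit{(b) implies (c).} Lemma \ref{lem:ver} applies to a subsolution, with $d\mu=-\Upsilon dt$. If $J(\xi;u)\le\lambda$, then $\E[\kappa\|v\|^2]\le\lambda-\xi'V(0)\xi$, where $K\ge\kappa I$. So $\|v\|$ is bounded in probability on the sublevel set. By (\ref{closed}) and Lemma \ref{lem:lin}, so is $\sup_t|z|$, and hence so is $\|u\|\le\|\Theta\|\sup_t|z|+\|v\|$.

\medskip
\noindent\textit{(c) implies (d).} Take $\rho$ from Lemma \ref{lem:weight}. It is enough to show that $l$ is bounded on $\{q\le1\}$, for then $J(\xi;u)\ge\frac12q(u)-c|\xi|^2$. Suppose not. Then there are $\xi$ and $w_r\in\cU$ with $q(w_r)\le1$ and $\xi'l(w_r)\to-\infty$. Fix $u\ne0$ in $\cU$. Since $q(pu+w_r)\le2p^2q(u)+2$, for each integer $p$ we can find $r(p)$ with $J(\xi;pu+w_{r(p)})\le0$. By (c), both $\|pu+w_{r(p)}\|$ and $\|w_{r(p)}\|$ are bounded in probability. Then so is $p\|u\|$, which is absurd.

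Now suppose that (c) is known only for $\xi=0$, but that $\sum_jD_jD_j'\ge\kappa I$ for a random variable $\kappa>0$. (Lemma \ref{lem:nf} preserves this property.) Let $\phi(t)=(1+\int_0^t|S|^2ds)^2$. Since $\int_0^T|S|^2\phi^{-1}dt\le1$, we have $|l(u)|^2\le\E\int_0^T\phi|u|^2dt$. As $q\ge0$, Lemma \ref{lem:val} applies with $R+\varepsilon\phi I$ in place of $R$, for $0<\varepsilon\le1$. It gives a process $V^\varepsilon\le0$ with $R+\varepsilon\phi I+\sum_jD_j'V^\varepsilon D_j\ge0$. Taking traces and using right-continuity at $0$, we find
\[
\tr(-V^\varepsilon(0))\le\kappa^{-1}\esssup_t\tr(R+\phi I)<\infty\qquad\text{a.s.}
\]
The left side is deterministic and the right side does not depend on $\varepsilon$. So $V^\varepsilon(0)\ge-cI$ with $c$ independent of $\varepsilon$. Letting $\varepsilon\to0$ gives $J(\xi;u)\ge-c|\xi|^2$. Thus $l$ is again bounded on $\{q\le1\}$, and (d) holds.

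\medskip
\noindent\textit{(d) implies (a).} Apply Lemma \ref{lem:val} with $R$ and with $R-\rho I$, obtaining $V$ and $V^\rho$. Part (i) gives $V\ge V^\rho$. Part (ii) for $V^\rho$ then gives
\[
K(V)\ge R+\sum_jD_j'V^\rho D_j\ge\rho I.
\]
So $K(V)$ is pathwise positive. Part (ii) for $V$ gives $\Xi\ge L'K^{-1}L$, and Lemma \ref{lem:ver} applies with $d\mu=d\mu^s+(\Xi-L'K^{-1}L)dt$. It remains to show that $\mu=0$.

Fix $\xi$ and choose $u_r$ with $J(\xi;u_r)\to\xi'V(0)\xi$. By (\ref{ver}), $\|v_r\|\to0$ in probability and $\E\int z_r'd\mu\,z_r\to0$. Let $\Psi$ be the fundamental matrix of (\ref{closed}). By Lemma \ref{lem:lin}, $z_r\to\Psi\xi$ uniformly in $t$, a.s.\ along a subsequence. Therefore $\int\xi'\Psi'd\mu\,\Psi\xi=0$. Summing over a basis gives $\int\tr(\Psi\Psi'd\mu)=0$. Since $\Psi\Psi'$ is pathwise positive and continuous, $\mu=0$. Hence $P^*=V$ is a solution.

\medskip
By construction, $\xi'P^*(0)\xi=\inf_\cU J(\xi;\cdot)$. If $P$ is a subsolution and $u\in\cU_t$, the submartingale property in Lemma \ref{lem:ver} gives $\xi'P(t)\xi\le q_t(u)+2\xi'l_t(u)$. So $P\le P^*$ by Lemma \ref{lem:val}(i).

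In the original variables we have $P\le P^*\le P_0$, and the last assertion of the theorem follows from Lemma \ref{lem:int}. For bounded data, $J$ is continuous on the square integrable controls and $\cU$ is dense among them. So (d), which implies (c), extends to all such controls, and the infimum is unchanged. This proves Theorem \ref{th:main}.

\section{Proof of Theorem \protect\ref{th:newton}}

We work with the original data.

\begin{lemma}\label{lem:mono}
The iteration is well defined. For every $i$ we have $P^*\le P_{i+1}\le P_i$ and $\Upsilon_i\ge0$.
\end{lemma}

\begin{proof}
We have $P_0\ge P^*$ and $\cH_{P_0}(x,0)=0$. Suppose that $P_i\ge P^*$, and that $\cH_{P_i}(x,\Theta x)\equiv0$ for some $\Theta$. Then $K(P_i)\ge K(P^*)$ is pathwise positive, and $\Upsilon_i\ge0$ by (\ref{square}). For each $\xi$, with $x=\Psi_i\xi$, the nonnegative process
\[
x'(P_i-P^*)x+\int_0^\cdot x'\Upsilon_ix\,ds
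\]
has drift $-\cH_{P^*}(x,\Theta_ix)\le0$. It is therefore a supermartingale. Hence the right side of (\ref{newton}) is finite and at most $\Psi_i'(P_i-P^*)\Psi_i$, that is, $P^*\le P_{i+1}\le P_i$. By (\ref{newton}), the drift of $x'(P_i-P_{i+1})x$ is $-x'\Upsilon_ix$. So $\cH_{P_{i+1}}(x,\Theta_ix)\equiv0$, and the induction continues.
\end{proof}

The main difficulty is to control the martingale integrands, on which $\Theta_i$ depends. As in \cite{QZ}, we pass to an inverse matrix in order to cancel the quadratic terms. Here this gives an inequality, valid in all dimensions.

Apply Lemma \ref{lem:nf} with $\Pi=P^*$ and $\Theta=\Theta(P^*)$, so that $\hat S=0$ and $\hat R=K(P^*)$. Let $Y_i=\Psi'(P_i-P^*)\Psi$, with martingale integrands $U_{ij}$. Choose stopping times $\sigma_N$, a.s.\ equal to $T$ for large $N$, such that a.e.\ on $[0,\sigma_N]$
\[
Y_0\le NI,\qquad\hat R\ge N^{-1}I,\qquad\sum_j|\hat D_j|^2\le N,\qquad\int_0^\cdot|\hat B|^2ds\le N.
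\]

\begin{lemma}\label{lem:est}
There are constants $c_N$ such that, for all $i$ and $\lambda>0$,
\[
\Pb\Big(\sup_{t\le\sigma_N}\tr Y_i+\int_0^{\sigma_N}\sum_j|U_{ij}|^2dt>\lambda\Big)\le\frac{c_N}{\lambda}\tr\big(P_i(0)-P^*(0)\big).
\]
\end{lemma}

\begin{proof}
We drop the index $i$ and work on $[0,\sigma_N]$, where $0\le Y\le NI$. Put $\delta=1/(4N^2)$, $\eta=\delta/(N+\delta)$ and $X=(Y+\delta I)^{-1}$. Since $\delta I+\eta X^{-1}\le2\delta I$, we have
\[
\hat K(Y)\ge\frac1{2N}I+(1+\eta)\sum_j\hat D_j'X^{-1}\hat D_j.
\]
As $\hat\Upsilon(Y)\ge0$, it follows that for every vector $z$
\begin{align*}
z'\dot Yz&\le\max_v\Big\{2v'\Big(\hat B'Y+\sum_j\hat D_j'U_j\Big)z-v'\hat K(Y)v\Big\}\\
&\le2N|\hat B'Yz|^2+\frac1{1+\eta}\sum_jz'U_jXU_jz.
\end{align*}
In the second line we have maximized separately over $v$ and over each $\hat D_jv$.

Let $\varphi=\tr(\delta^{-1}I-X)$. It lies between $\tr Y/(\delta(N+\delta))$ and $\tr Y/\delta^2$, and $|YX|^2\le\delta\varphi$. The drift of $X$ is $-X\dot YX+\sum_jXU_jXU_jX$, and $X\ge(N+\delta)^{-1}I$. Hence
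\[
\dot\varphi\le2N\delta|\hat B|^2\varphi-\gamma\sum_j|U_j|^2,\qquad\gamma=\frac{\eta}{(1+\eta)(N+\delta)^3}.
\]
Put $h=\exp(-2N\delta\int_0^\cdot|\hat B|^2ds)\in[e^{-1/2},1]$. Then $h\varphi+\gamma\int_0^\cdot h\sum_j|U_j|^2ds$ is a nonnegative supermartingale on $[0,\sigma_N]$. The maximal inequality completes the proof.
\end{proof}

By Lemma \ref{lem:nf},
\begin{equation}\label{gain}
\Theta_i-\Theta(P^*)=-K(P_i)^{-1}\Big(\hat B'Y_i+\sum_j\hat D_j'U_{ij}\Big)\Psi^{-1}.
\end{equation}
So $\|\Theta_i\|$ is bounded in probability by Lemma \ref{lem:est}, and then so is $\sup_t|\Psi_i^{-1}|$ by Lemma \ref{lem:lin}(ii). On the other hand,
\[
\E\int_0^T\Psi_i'\Upsilon_i\Psi_i\,dt=P_i(0)-P_{i+1}(0)\to0.
\]
Together these show that $\int_0^T\tr\Upsilon_i\,dt\to0$ in probability.

Fix $\xi$, a control $u\in\cU$ with state $x$, and $\varepsilon>0$. Let $T_i$ be the first time at which $\int_0^tx'\Upsilon_ix\,ds$ reaches $\varepsilon$, or $T$ if there is none. Then $\Pb(T_i<T)\to0$. The process
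\[
x'(P_i-P_0)x+\int_0^\cdot\big(\cH_{P_0}(x,u)+x'\Upsilon_ix\big)ds
\]
has nonnegative drift by (\ref{square}). On $[0,T_i]$ it is bounded above by an integrable random variable, so it is a submartingale there. Consequently
\[
\xi'(P_i(0)-P_0(0))\xi\le\E\int_0^{T_i}\cH_{P_0}(x,u)dt+\varepsilon.
\]
By (\ref{J0}), $\lim_i\xi'P_i(0)\xi\le J(\xi;u)+\varepsilon$. Minimizing over $u$ and $\varepsilon$ gives $P_i(0)\to P^*(0)$.

A second application of Lemma \ref{lem:est} now shows that $\sup_t|Y_i|$ and $\|U_{ij}\|$ tend to $0$ in probability. The first convergence is almost sure, by monotonicity. The statements about the integrands and the gains follow from the formula for $\hat\Lambda_j$ in Lemma \ref{lem:nf} and from (\ref{gain}). This proves Theorem \ref{th:newton}.

\section{Proof of Theorem \protect\ref{th:qz}}

Let $P$ be a symmetric It\^o process with $K=R+P>0$, and let $\tilde\Lambda=\Lambda+G$. Substituting $P=K-R$ gives
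\[
\Upsilon(P)=(KB+\tilde\Lambda-\tilde R)K^{-1}(KB+\tilde\Lambda-\tilde R)'-\dot K-K\tilde A-\tilde A'K-\tilde Q.
\]
The inverse $X=K^{-1}$ has integrand $Z=-X\tilde\Lambda X$ and drift $-X\dot KX+X\tilde\Lambda X\tilde\Lambda X$. With $B_X=B-X\tilde R$ this becomes
\begin{equation}\label{inv}
\dot X=\tilde AX+X\tilde A'+X\tilde QX-B_XXB_X'+B_XZ+ZB_X'+X\Upsilon(P)X.
\end{equation}
For $\Upsilon(P)=0$ this is the cubic equation of \cite{QZ}.

\medskip
\noindent\textit{Part (i).} Let $\tilde R=0$, and write $\Gamma=\Gamma_\theta$. By (\ref{inv}), the process $\Gamma'X\Gamma+\int_0^\cdot\Gamma'\theta'\tilde Q\theta\Gamma\,ds$ has drift
\begin{equation}\label{dualdrift}
\Gamma'\big[(X-\theta)'\tilde Q(X-\theta)+X\Upsilon(P)X\big]\Gamma.
\end{equation}
If $P$ is a solution, then $M=K(T)>0$, and we take $\theta=X$. The process is then a positive semidefinite local martingale, and Fatou's lemma gives (\ref{dual}).

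Conversely, assume $M>0$ and (\ref{dual}). Define $X$ by
\[
\Gamma(t)'X(t)\Gamma(t)=\E\Big[\Gamma(T)'M^{-1}\Gamma(T)+\int_t^T\Gamma'\theta'\tilde Q\theta\Gamma\,ds\,\Big|\,\cF_t\Big].
\]
This is an It\^o process, positive definite on $[0,T]$. For $P=X^{-1}-R$ the drift (\ref{dualdrift}) vanishes, so $\Upsilon(P)\le0$. To see that $P$ is a subsolution, it remains to prove that $X^{-1}\le K_0:=R+P_0$.

Since $\tilde R=0$, It\^o's formula shows that
\[
\Phi'K_0\Phi+\int_0^\cdot\Phi'\tilde Q\Phi\,ds\qquad\text{and}\qquad\Phi'\Gamma+\int_0^\cdot\Phi'\tilde Q\theta\Gamma\,ds
\]
are local martingales. The suprema of $|R|$, $|\tilde Q|$, $|\Phi|$ and $|\Gamma_0^{\pm1}|$ have all moments. By (\ref{dual}) and the Cauchy--Schwarz inequality, $\int_0^T|\tilde Q\theta\Gamma|dt\in L^{3/2}$. Then $\sup_t|\Gamma|\in L^{5/4}$ by (\ref{voc}). So both processes are true martingales. It follows that
\[
\begin{pmatrix}\Phi'K_0\Phi&\Phi'\Gamma\\ \Gamma'\Phi&\Gamma'X\Gamma\end{pmatrix}(t)
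\]
is the conditional expectation, given $\cF_t$, of
\[
\begin{pmatrix}\Phi'M\Phi&\Phi'\Gamma\\ \Gamma'\Phi&\Gamma'M^{-1}\Gamma\end{pmatrix}(T)+\int_t^T(\Phi,\theta\Gamma)'\tilde Q(\Phi,\theta\Gamma)\,ds\ge0.
\]
As $\Phi$ and $\Gamma$ are invertible, taking the Schur complement gives $K_0\ge X^{-1}$. Theorem \ref{th:main} now provides a solution.

The particular cases follow by taking $\theta=0$, by noting that $\theta$ plays no role when $\tilde Q=0$, and by H\"older's inequality. If $M$ is bounded, then so is $R(t)=\E[M-H-\int_t^TF\,ds\,|\,\cF_t]$, and $0<R+P\le R+P_0$.

\medskip
\noindent\textit{Part (ii).} Let $P$ be a solution and $K=K(P)$. Apply Lemma \ref{lem:nf} with $\Pi=P$ and $\Theta=\Theta(P)$. Fix a unit vector $e$, and put $b=\hat B'e\in\cL^2$ and $y=(\Psi^{-1})'e$. We look for a solution of the form $P-\gamma yy'$, that is $\hat P=-\gamma ee'$, with a scalar process $\gamma\ge0$ such that $\gamma(T)=0$. If $d\gamma=g\,dt+\zeta\,dW$, the SRE reduces to
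\begin{equation}\label{rank1}
-g=(\gamma b+\zeta y)'(K-\gamma yy')^{-1}(\gamma b+\zeta y),\qquad K-\gamma yy'>0.
\end{equation}

The process $a=y'K^{-1}y$ is a positive It\^o process; write $da=a(a_1dt+a_2dW)$. Put $\alpha=b'K^{-1}b/a\in\cL^1$ and $\beta=b'K^{-1}y/a\in\cL^2$, so that $\alpha\ge\beta^2$. We use the unknown $\eta=1-\gamma a$, and write $h=1-\eta$. For $0<\eta\le1$ we have $K-\gamma yy'\ge\eta K>0$ and
\[
(K-\gamma yy')^{-1}=K^{-1}+\gamma\eta^{-1}K^{-1}yy'K^{-1}.
\]
So (\ref{rank1}) reads $-ag=\eta^{-1}(a\zeta+h\beta)^2+h^2(\alpha-\beta^2)$. In terms of $\chi=a\zeta+ha_2$, this is equivalent to
\begin{gather*}
d\eta=f(t,\eta)dt-\chi\,dW,\\
f=\eta^{-1}\big(\chi+h(\beta-a_2)\big)^2+h^2(\alpha-\beta^2)-ha_1-(\chi-ha_2)a_2.
\end{gather*}
We are free to choose $\chi$, and we take
\[
\chi=24(|\beta|+|a_2|)+3|a_1|^{1/2}+(T-t)^{-1/2}.
\]
For $0<\eta\le1$ we then have
\[
\eta f\ge\chi^2-3\chi(|\beta|+|a_2|)-|a_1|\ge\tfrac34\chi^2.
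\]

The function $f$ is locally Lipschitz in $\eta>0$, with constants that are integrable on $[0,t]$ for $t<T$. Solve the forward equation from any $\eta(0)\in(0,1)$, up to the time $\tau\le T$ at which $\eta$ leaves $(0,1)$ (with $\tau=T$ if it does not). On $[0,\tau)$ the process
\[
-\log\eta+\frac14\int_0^\cdot\chi^2\eta^{-2}ds
\]
is a nonnegative local supermartingale, so its paths are bounded. Hence $\eta$ stays away from $0$, and $\int_0^\tau\chi^2dt<\infty$. Since $\int_0^T\chi^2dt=\infty$, we conclude that $\tau<T$ and $\eta(\tau)=1$.

Set $\gamma=(1-\eta)/a$ up to $\tau$, and $\gamma=0$ afterwards. Then $P-\gamma yy'\le P$ is a solution, and different values of $\eta(0)$ give different solutions. This proves Theorem \ref{th:qz}.

\section{Discussions and Examples}\label{sec:ex}

We first compare the criterion with the earlier hypotheses. Assume (QZ) with $n=1$, $A=B=C=Q=R=0$ and $0<H\le1$. The cost $\E[Hx(T)^2]$ is strictly convex, and it is uniformly convex only if $H$ is bounded away from $0$. By Theorem \ref{th:qz}, a solution exists if and only if $\E[1/H]<\infty$. So strict convexity is not sufficient, and uniform convexity is not necessary. The example also shows that Theorem 2.1 in the preprint version of \cite{QZ} needs an integrability assumption on $M^{-1}$.

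The uniform lower bound of \cite{ZYM} is not necessary either, even for bounded data and $K\equiv1$. Let $n=m=k=1$, $T=2$, $A=C=D=Q=S=0$, $R=1$ and $B=1_{[1,2]}$. Let $H=-h$, where $h$ is $\cF_1$-measurable and $0<h<1$. Minimizing path by path on $[1,2]$ gives $\inf J(1;\cdot)=-\E[h/(1-h)]$. If this is $-\infty$, there is no solution. Otherwise
\[
P^*(t)=-\E\Big[\frac h{1-h}\Big|\cF_t\Big]\quad(t\le1),\qquad P^*(t)=-\frac h{1-h(2-t)}\quad(t\ge1).
\]
This solution is square integrable when $\E(1-h)^{-2}<\infty$, but it is bounded only if $h$ is bounded away from $1$.

Theorem \ref{th:main} also adds to the definite case. If $S=0$, $Q\ge0$, $H\ge0$ and $R$ is pathwise positive, then $0$ is a subsolution. So Bismut's equation is solvable under (A1) and (A2) alone.

Next we consider the question of \cite{QZ} about $\tilde R$. Under (QZ), put $v=Cx+u$, so that $dx=(\tilde Ax+Bv)dt+v\,dW$. It\^o's formula for $x'Rx$ gives
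\[
J(0;u)=\E\Big[x(T)'Mx(T)+\int_0^T(x'\tilde Qx-2x'\tilde Rv)dt\Big].
\]
Since $D=I$, only $\xi=0$ has to be tested. The cubic equation therefore has a positive definite solution with square integrable inverse if and only if this form dominates $\E\int_0^T\rho|u|^2dt$ for some continuous adapted $\rho>0$. For given remaining data, this is the weakest condition on $\tilde R$.

Theorem \ref{th:qz}(ii) shows that the uniqueness asserted in \cite{QZ} cannot hold among all square integrable solutions. It also answers a question of Du \cite[Section 3]{Du}, who asked whether there can be solutions outside his uniqueness class. In the first example above, with $H=1$, the solutions are the processes $1/(1+N)$, where $N$ is any nonnegative local martingale with $N(T)=0$. For scalar equations of mean--variance hedging, non-uniqueness and the maximality of the value process were known; see \cite{JMSS}. Uniqueness is restored by asking for the greatest solution. A solution $P$ with closed-loop fundamental matrix $\Psi$ equals $P^*$ whenever $\Psi'(P_0-P)\Psi$ is of class (D). Indeed, $\Psi'(P^*-P)\Psi$ is then a nonnegative submartingale which vanishes at $T$.

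We end with the form of the constraint. Suppose that $P$ has all the properties of a subsolution, except that $K=K(P)$ is only positive definite a.e. If $BK^{-1/2}\in\cL^2$ and $D_jK^{-1/2}\in\cL^\infty$, then the substitution $u=K^{-1/2}\bar u$ preserves the equation and (A1), and turns $K(P)$ into $I$. So Theorem \ref{th:main} still gives a solution with $K>0$ a.e. Some such condition is needed, as the following variant of an example in \cite{Du} shows. Take $n=m=1$, $T=2$, $B=H=1$ and $A=C=D=Q=S=0$, with $R=(1-t)^\alpha$ on $[0,1)$ and $R=1$ on $[1,2]$, where $\alpha\ge0$. Then $P=0$ satisfies the differential inequality, but the value $(1+\int_t^2R^{-1}ds)^{-1}$ jumps at $t=1$ precisely when $\alpha\ge1$. We have no characterization of solvability under a.e.\ positivity alone.

\end{document}
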